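# Exact stability conditions for continuum waves in nonlinear positive-negative index waveguide arrays

Claude

*Autonomous unpublished manuscript*

The modulation instability problem is solved analytically for arrays of alternating positive and negative index waveguides, with or without second-neighbor coupling. A necessary and sufficient condition for zero gain is derived, and all continuum waves that satisfy it are listed. In an infinite array, every nonlinear wave with transverse wave number $0<|q|<\pi$ is unstable, for any power and any couplings. With nearest-neighbor coupling, exactly one family of nonlinear waves is linearly stable. It has $q=0$, requires nonlinearities of opposite signs, and contains waves of every power. Exact instability bands and power thresholds for ring arrays are also obtained. Positive gain is proved to imply instability in the full nonlinear equations.

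## 1. Introduction

Modulation instability (MI) is the amplification of weak sidebands by an intense carrier wave. In conventional waveguide arrays it is controlled by the signs of the nonlinearity and of the discrete diffraction, so a suitable Bloch wave number suppresses it [1, 2].

Counterpropagating waves are harder to treat, because the perturbation frequency obeys a general quartic equation. For Bragg gratings this quartic has been analyzed in limiting cases and explored numerically at intermediate wave numbers [3, 4]. A similar equation governs the oppositely-directional coupler [5], which consists of a positive index material (PIM) waveguide and a negative index material (NIM) waveguide.

Dovgiy and Maimistov [6] studied MI in an array of alternating PIM and NIM waveguides (see also [7]). They gave a gain formula and a threshold power at the Bragg resonance, and computed the gain for selected parameters elsewhere. For the zigzag array [8], Dovgiy [9] reported that sufficiently strong second-neighbor coupling removes MI at any power. Dovgiy and Besedin [10] numerically examined a different problem in that array, the spatial growth of stationary perturbations. Gain spectra were later computed for a non-Kerr Lieb lattice [11]. To our knowledge, no earlier work determines which waves of a PIM-NIM array withstand all perturbations.

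In this paper that question is answered for both the straight and the zigzag array. The key step is the criterion (I)–(III) of section 4, which eliminates the longitudinal wave number of the perturbation exactly. Section 5 turns it into an explicit classification. The classification shows that the stabilization described in [6, 9] cannot extend to all perturbations when $0<|q|<\pi$, and it reveals a stable family not found in [6].

## 2. Basic equations of the model

The envelopes $a_n$ in the PIM waveguides and $b_n$ in the NIM waveguides obey

$$i(\partial_\tau+\partial_\zeta)a_n-\Delta a_n+K(b_{n-1}+b_n)+K_1(a_{n-1}+a_{n+1})+r_1|a_n|^2a_n=0,\tag{1}$$

$$i(\partial_\tau-\partial_\zeta)b_n-\Delta b_n+K(a_n+a_{n+1})+K_2(b_{n-1}+b_{n+1})+r_2|b_n|^2b_n=0.\tag{2}$$

Here $K>0$, while the mismatch $\Delta$, the Kerr coefficients $r_{1,2}$ and the second-neighbor couplings $K_{1,2}$ are arbitrary real numbers. The *straight array* of [6] has $K_1=K_2=0$. As in [6], the waveguides are infinitely long and lossless, group velocity dispersion is omitted, and stability refers to evolution in $\tau$.

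## 3. Continuum waves and dispersion relation

Consider the waves

$$a_n=a\,e^{i\theta_n},\qquad b_n=b\,e^{i\theta_n+iq/2},\qquad \theta_n=\kappa\zeta+qn-\omega\tau,\tag{3}$$

with $-\pi<q\le\pi$, $a\ge0$ and $b=|b|e^{i\varphi}$. The power per cell is $P=a^2+|b|^2$. Put

$$\mu=2K\cos\frac q2,\qquad \rho_1=r_1a^2,\qquad \rho_2=r_2|b|^2,\qquad \delta_{1,2}=\Delta-\omega\pm\kappa-2K_{1,2}\cos q-\rho_{1,2}.$$

Equations (1) and (2) reduce to $\delta_1a=\mu b$ and $\delta_2b=\mu a$. We always assume that the wave is *nonlinear*, meaning $(\rho_1,\rho_2)\ne(0,0)$.

For $q\ne\pi$ the ratio $f=b/a$ is real and nonzero, and the dispersion relation is

$$\delta_1=\mu f,\qquad \delta_2=\mu/f.\tag{4}$$

It fixes $\omega$ and $\kappa$ for any $f$ and $P$. For these waves we define

$$h_j=1-2\rho_j/\delta_j,\qquad j=1,2.\tag{5}$$

At the Bragg resonance $q=\pi$, the phase $\varphi$ is free. If $ab\ne0$, then $\delta_1=\delta_2=0$. If one amplitude vanishes, the corresponding $\delta_j$ is arbitrary.

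## 4. Linear stability analysis

Replace $a$ and $b$ in (3) by $a+u_n$ and $b+v_n$, where

$$u_n=u_+e^{i\psi_n}+u_-^*e^{-i\psi_n^*},\qquad v_n=v_+e^{i\psi_{n+1/2}}+v_-^*e^{-i\psi_{n+1/2}^*},\qquad \psi_n=k\zeta+Qn-\nu\tau,$$

and $k,Q$ are real. Linearization gives

$$\begin{aligned}(\pm x-A_2+\rho_1)u_\pm+\rho_1u_\mp+(C\mp S)v_\pm&=0,\\ (\pm y-B_2+\rho_2)v_\pm+\rho_2e^{\pm2i\varphi}v_\mp+(C\mp S)u_\pm&=0.\end{aligned}\tag{6}$$

With $z=\sin^2(Q/2)$, the notation is

$$x=\nu-k-2K_1\sin q\sin Q,\qquad y=\nu+k-2K_2\sin q\sin Q,$$

$$A_2=\delta_1+4K_1z\cos q,\quad A_1=A_2-2\rho_1,\qquad B_2=\delta_2+4K_2z\cos q,\quad B_1=B_2-2\rho_2,$$

$$C=2K\cos\frac q2\cos\frac Q2,\qquad S=2K\sin\frac q2\sin\frac Q2.$$

The two sidebands have different couplings, $C\mp S=2K\cos[(q\pm Q)/2]$, as in the stationary problem of [10]. In [6] both are taken to be $2K\cos(Q/2)$, which is valid only for $q=0$.

For $\sin\varphi=0$, taking sums and differences in (6) gives the determinant

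$$D(x,y)=\begin{vmatrix}A_1&-x&-C&S\\-x&A_2&S&-C\\-C&S&B_1&-y\\S&-C&-y&B_2\end{vmatrix}.\tag{7}$$

With $A=A_1A_2$ and $B=B_1B_2$, it equals

$$\begin{aligned}D={}&(x^2-A)(y^2-B)-2(C^2+S^2)xy+2CS[(B_1+B_2)x+(A_1+A_2)y]\\&-C^2(A_1B_1+A_2B_2)-S^2(A_1B_2+A_2B_1)+(C^2-S^2)^2.\end{aligned}\tag{8}$$

The phase enters the determinant of (6) only through the term $-2(C^2-S^2)\rho_1\rho_2\cos2\varphi$. Since $\sin\varphi\ne0$ requires $C=0$, the characteristic equation in all cases is

$$D(x,y)=4S^2\rho_1\rho_2\sin^2\varphi.\tag{9}$$

This is a real monic quartic in $\nu$. The gain is $G(k,Q)=\max\operatorname{Im}\nu$, and we call $Q$ *stable* if $G(k,Q)=0$ for every real $k$.

In the rest of this section $\rho_1\rho_2\sin\varphi=0$, which is automatic for $q\ne\pi$. We treat $A_j,B_j,C,S$ as arbitrary real numbers with $(A_1,B_1)\ne(A_2,B_2)$. Expression (8) is invariant under each of the following operations:

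- exchanging $(x,A_1,A_2)$ with $(y,B_1,B_2)$;
- exchanging the indices 1 and 2;
- exchanging $C\leftrightarrow S$ together with $B_1\leftrightarrow B_2$;
- reversing the signs of $x,y$ and all $A_j,B_j$.

**Reduction to half-planes.** As $k$ varies, $x-y$ takes all real values. Hence $Q$ is stable exactly when $D$ has no zero with $\operatorname{Im}x=\operatorname{Im}y>0$. This is equivalent to

$$D(x,y)\ne0\quad\text{whenever}\quad\operatorname{Im}x>0,\ \operatorname{Im}y>0.\tag{10}$$

To see this, we use an argument from Gårding's theory of hyperbolic polynomials [12]. Let $Q$ be stable. Write a point of the domain (10) as $(x_0+is_0+ip_1,\ y_0+is_0+ip_2)$, with $x_0,y_0$ real and $s_0,p_1,p_2>0$. For each $s>0$ the quartic

$$w\mapsto D(x_0+is+p_1w,\ y_0+is+p_2w)$$

has leading coefficient $p_1^2p_2^2$ and no real roots. As $s\to\infty$, its roots satisfy $w/s\to-i/p_{1,2}$. By continuity they lie in the lower half-plane for all $s>0$. Thus $w=i$ is not a root at $s=s_0$, which proves (10).

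Condition (10) has two consequences. First, for real $y$ the discriminant of $D$ with respect to $x$ is nonnegative. Otherwise a root with $\operatorname{Im}x>0$ would survive a small upward shift of $y$. By Jacobi's identity for the minors of (7), or by direct expansion, one quarter of this discriminant is the product $F_1F_2$ of two principal minors,

$$\begin{aligned}F_1&=A_1(B-y^2)+2CSy-C^2B_2-S^2B_1,\\ F_2&=A_2(B-y^2)+2CSy-C^2B_1-S^2B_2.\end{aligned}\tag{11}$$

These satisfy

$$\begin{aligned}A_1F_1&=(A_1B_1-C^2)(A_1B_2-S^2)-(A_1y-CS)^2,\\ A_2F_2&=(A_2B_2-C^2)(A_2B_1-S^2)-(A_2y-CS)^2.\end{aligned}\tag{12}$$

Stability therefore requires $F_1F_2\ge0$ for all real $y$. The coefficient of $y^4$ gives $A\ge0$, and by symmetry $B\ge0$.

Second, if $B>0$, the roots in $y$ at large $x$ are

$$y=\pm\sqrt B+\frac{L_\pm}{x}+O(x^{-2}),\qquad L_\pm=C^2+S^2\mp\frac{CS(B_1+B_2)}{\sqrt B}.\tag{13}$$

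Letting $x\to i\infty$ in (10) shows that $L_\pm\ge0$. Consequently

$$BL_+L_-=(S^2B_1-C^2B_2)(S^2B_2-C^2B_1)\ge0.\tag{14}$$

**Necessary conditions for $CS\ne0$.** By symmetry we may assume $A_1\ne A_2$. If one $A_j$ vanished, $F_1F_2$ would be a cubic and would change sign. So $A>0$, and we may take $A_1,A_2>0$.

If either quadratic $F_j$ had two simple real roots, the other would have to share them. This is impossible, because their axes $y=CS/A_j$ differ. By (12),

$$(A_1B_1-C^2)(A_1B_2-S^2)\le0,\qquad (A_2B_2-C^2)(A_2B_1-S^2)\le0.$$

At least one $B_j$ is therefore positive. The other is positive too, by $B\ge0$ and the same cubic argument with $x$ and $y$ exchanged.

Thus $A_1$ lies between $C^2/B_1$ and $S^2/B_2$, and $A_2$ lies between $C^2/B_2$ and $S^2/B_1$. By (14), these two pairs of endpoints are ordered in the same way. Say that numbers *have a common sign* if all are nonnegative or all are nonpositive. We have obtained one of two alternatives:

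$$A_1,A_2,B_1,B_2\text{ have a common sign},\quad A_1B_1,\,A_2B_2\ge C^2,\quad A_1B_2,\,A_2B_1\le S^2;\tag{I}$$

$$A_1,A_2,B_1,B_2\text{ have a common sign},\quad A_1B_1,\,A_2B_2\le C^2,\quad A_1B_2,\,A_2B_1\ge S^2.\tag{II}$$

**Necessary conditions for $CS=0$.** Here a third alternative appears:

$$A,B\ge0,\qquad CS=0,\qquad C^2(A_1B_1-A_2B_2)=S^2(A_1B_2-A_2B_1)=0.\tag{III}$$

It covers $C=S=0$. By symmetry it remains to consider $S=0$, $C\ne0$. Put $\Pi_j=A_jB_j$, so that $\Pi_1\Pi_2=AB\ge0$. If $\Pi_1=\Pi_2$, then (III) holds, so suppose they differ.

If $\Pi_1\Pi_2>0$, then

$$F_1F_2=A\prod_{j=1,2}\left[y^2-B(1-C^2/\Pi_j)\right].$$

Nonnegativity forces $0<\Pi_j\le C^2$, which gives (II).

Otherwise the symmetries allow us to take $\Pi_2=0\ne\Pi_1$ and $A=0$. Then $F_1F_2=C^2[\Pi_1y^2+B(C^2-\Pi_1)]$, so $\Pi_1>0$. If $B>0$, we also get $\Pi_1\le C^2$. If $B=0$, then $D=(xy-C^2)^2-C^2\Pi_1$, and $\Pi_1>C^2$ would give a zero with $x=y$ on the positive imaginary axis. In both cases (II) follows.

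**Sufficiency.** Suppose first that (I) holds with positive $A_j,B_j$ and strict inequalities. By (12), $F_1F_2>0$, so for real $y$ all roots in $x$ are real. Also,

$$S^2B_1>A_1B_1B_2>C^2B_2,\qquad S^2B_2>A_2B_1B_2>C^2B_1.$$

Thus $L_+$ and $L_-$ have a positive product and a positive sum, so both are positive.

Now let $x$ range over the upper half-plane. The two roots in $y$ vary continuously, since $x^2\ne A$, and they never become real. By (13) they lie in the lower half-plane as $x\to i\infty$, and hence everywhere. This proves (10).

Up to the sign symmetry, every parameter set obeying (I) is a limit of such strict sets: increase all $A_j,B_j$ slightly, and then increase $S^2$. Reality of the roots $\nu$ is preserved in the limit. Case (II) follows from the symmetry $C\leftrightarrow S$, $B_1\leftrightarrow B_2$.

In case (III), stability is immediate if $C=S=0$. Otherwise we may take $S=0$ and $\Pi_1=\Pi_2$. Choose real $\alpha,\beta$ with $\alpha^2=A$, $\beta^2=B$ and $\alpha\beta=\Pi_1$. Then

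$$D=[(x-\alpha)(y-\beta)-C^2]\,[(x+\alpha)(y+\beta)-C^2],$$

and both factors have only real roots $\nu$.

This establishes the criterion:

*For a nonlinear wave with $\rho_1\rho_2\sin\varphi=0$, the wave number $Q$ is stable if and only if (I), (II) or (III) holds.*

The Kerr law was not used. For differentiable local responses $R_1(|a_n|^2)a_n$ and $R_2(|b_n|^2)b_n$, the criterion holds with $\rho_j=I_jR_j'(I_j)$, where $I_j$ are the carrier intensities, and with $R_j(I_j)$ replacing $\rho_j$ in the definition of $\delta_j$.

## 5. Gain spectrum

In the infinite array all $Q$ are admissible. We distinguish (**i**) the interior of the Brillouin zone, (**ii**) its center and (**iii**) the Bragg resonance.

(**i**) Let $0<|q|<\pi$, and choose

$$Q_*=\pi-|q|.\tag{15}$$

One sideband then falls on the Bragg resonance, and $|C|=|S|=K|\sin q|\ne0$, which excludes (III). Both (I) and (II) place $A_1A_2B_1B_2$ between $C^4$ and $S^4$, so all four products $A_iB_j$ must equal $C^2$. This gives $A_1=A_2$ and $B_1=B_2$, contrary to nonlinearity. Therefore:

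*Every nonlinear wave with $0<|q|<\pi$ has positive gain at $Q_*$ for some $k$, whatever the values of $P,f,r_1,r_2,K_1,K_2$.*

For the straight array the whole instability band follows. If $0<|Q|<\pi$, then (III) fails, and (II) fails because $A_2B_2=\mu^2>C^2$. By (I), such a $Q$ is unstable exactly when

$$\min(h_1,h_2)<0\qquad\text{or}\qquad \sin^2\frac Q2<\max\left\{1-h_1h_2,\ h_1\cot^2\frac q2,\ h_2\cot^2\frac q2\right\}.\tag{16}$$

The gain in this array is of first order in the power. Put $\alpha=\delta_1-\rho_1$, $\beta=\delta_2-\rho_2$ and $M=2K\sin q$. At $Q_*$,

$$D=(x^2-\alpha^2+\rho_1^2)(y^2-\beta^2+\rho_2^2)-M^2(x-\alpha)(y-\beta)$$

for $q>0$, and $q<0$ is its mirror image. Let $P\to0$ at fixed $q$ and $f$, choose $2k=M^2/(2\alpha)-\alpha-\beta$, and set $x=\alpha+\xi$ with $\xi=O(P)$. Since $M^2<4\mu^2$, the factor $y-\beta$ stays away from zero. Dividing by it gives $(M^2+4\alpha^2)\xi^2+M^2\rho_1^2=O(P^3)$. For $r_1\ne0$ there is thus a root with

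$$\operatorname{Im}\nu=\frac{|\rho_1\sin(q/2)|}{\sqrt{f^2+\sin^2(q/2)}}+O(P^2).\tag{17}$$

For $r_2\ne0$, symmetry gives the same formula with $\rho_1,f$ replaced by $\rho_2,1/f$.

(**ii**) Let $q=0$, so that $S=0$ and $C^2=\delta_1\delta_2(1-z)$. With $\eta_j=4K_j/\delta_j$,

$$A_1=\delta_1(h_1+\eta_1z),\quad A_2=\delta_1(1+\eta_1z),\quad B_1=\delta_2(h_2+\eta_2z),\quad B_2=\delta_2(1+\eta_2z).$$

For $z<1$, (I) is impossible. The difference $A_1B_1-A_2B_2$ is affine in $z$, so it either vanishes identically or has at most one zero.

In the first case $h_1h_2=1$ and $\eta_1=h_1\eta_2$, where $h_1\ne1$ by nonlinearity. Zero gain then amounts to $A,B\ge0$, that is, to $h_1(1+\eta_1z)(1+\eta_2z)\ge0$ on $[0,1]$. The two brackets have no common zero, so the conditions are

$$h_1h_2=1,\qquad h_1>0,\qquad \eta_1=h_1\eta_2,\qquad \eta_1,\eta_2\ge-1.\tag{18}$$

In the second case, continuity requires (II) on all of $[0,1]$. The four brackets in $A_j,B_j$ never vanish together, so their common sign stays nonnegative. At $z=1$ both $A_1B_1$ and $A_2B_2$ must vanish. Up to exchange of the waveguide types, this gives $\eta_1=-1$ and $(h_1-1)(h_2+\eta_2)=0$.

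The inequality $A_2B_2\le C^2$ now means $\eta_2\le0$. Then $A_1B_1-C^2$ is convex in $z$ and vanishes at $z=1$, so it is nonpositive throughout exactly when $h_1h_2\le1$. Adding the sign conditions at $z=0$ and $z=1$, we obtain

$$\eta_1=-1,\qquad h_1\ge1,\qquad 0\le-\eta_2\le h_2\le1/h_1,\qquad (h_1-1)(h_2+\eta_2)=0.\tag{19}$$

*At $q=0$ the gain vanishes identically if and only if (18), (19), or (19) with the indices exchanged holds.*

In the straight array only (18) is possible, and when it fails every $0<|Q|<\pi$ is unstable. By (4) and (5), the equation $h_1h_2=1$ requires $r_1r_2\ne0$ and gives $h_1=-r_1/(r_2f^4)$. Hence (18) becomes

$$r_1r_2<0,\qquad P=\frac{K(1+f^2)(r_1+r_2f^4)}{r_1r_2f^3}.\tag{20}$$

If $f$ has the sign of $r_1$ and $|f|$ increases from $|r_1/r_2|^{1/4}$, this power takes every positive value.

Perturbations of the waves (20) are uniformly bounded. Write $u=u'+iu''$, $v=v'+iv''$ and $(Tv)_n=K(v_{n-1}+v_n)$. The linearized equations are

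$$(\partial_\tau+\partial_\zeta)u'=\delta_1u''-Tv'',\qquad(\partial_\tau+\partial_\zeta)u''=-\delta_1h_1u'+Tv',$$

$$(\partial_\tau-\partial_\zeta)v'=\delta_2v''-T^{\mathsf T}u'',\qquad(\partial_\tau-\partial_\zeta)v''=-\delta_2h_2v'+T^{\mathsf T}u'.$$

For the positive definite quantity

$$E=\sum_n\int\left[h_1(u_n')^2+(u_n'')^2+(v_n')^2+h_1(v_n'')^2\right]d\zeta\tag{21}$$

they give $dE/d\tau=2\delta_2(1-h_1h_2)\sum_n\int v_n'v_n''\,d\zeta=0$.

(**iii**) Let $q=\pi$, so that $C=0$ and $S^2=4K^2z$. If $\rho_1\rho_2\sin\varphi\ne0$, then $\delta_1=\delta_2=0$. For $k=0$ and $z\to0$, equation (9) reads

$$\nu^4+O(z)\nu^2+O(z^2)=16K^2z\rho_1\rho_2\sin^2\varphi.$$

The values $\nu/z^{1/4}$ tend to the four fourth roots of a nonzero number, so the wave is unstable.

Now let $\rho_1\rho_2\sin\varphi=0$. For $z>0$, (II) is impossible. As $z\to0$, either (I) or (III) forces $A_1B_2-A_2B_1\to0$, that is, $\rho_1\delta_2=\rho_2\delta_1$. So $\delta_1=\delta_2=0$ is necessary even when one amplitude vanishes.

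With these values, $A_1B_2-A_2B_1=8z(K_2\rho_1-K_1\rho_2)$. If this vanishes, zero gain amounts to $A,B\ge0$ for all $z$. Otherwise (I) must hold for all $z$, and the common sign cannot change, as in (**ii**). The two possibilities are

$$K_1\rho_2=K_2\rho_1,\qquad K_1\rho_1\ge0,\qquad K_2\rho_2\ge0;\tag{22}$$

$$K_1,K_2,\rho_1,\rho_2\text{ have a common sign},\qquad 4K_1K_2+2\max(K_1\rho_2,K_2\rho_1)\le K^2.\tag{23}$$

*At $q=\pi$ the gain vanishes identically if and only if $\delta_1=\delta_2=0$, $\rho_1\rho_2\sin\varphi=0$, and (22) or (23) holds.*

This completes the classification for the infinite array.

In the straight array (22) is automatic, and for $\delta_1=\delta_2=0$ equation (9) gives

$$\nu^2=k^2+S^2\pm2S\sin\varphi\sqrt{\rho_1\rho_2}.\tag{24}$$

The Bragg formula of [6] corresponds to $\varphi=\pm\pi/2$, with $Q$ shifted by $\pi$. When $\rho_1\rho_2\sin\varphi=0$, the roots (24) are real and double, and a common phase rotation removes $\varphi$ from (6). For $S\ne0$ the minor $F_1=2(\rho_1y^2+\rho_2S^2)$ is nonzero at these roots, except at isolated $k$. Each double root then has only one eigenvector, and perturbations grow in proportion to $\tau$. Therefore:

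*The waves (20), with $q=0$, are the only nonlinear continuum waves of the infinite straight array whose linear perturbations all remain bounded.*

**Ring arrays.** Close the straight array into a ring of $N$ cells, so that $q$ and $Q$ are multiples of $2\pi/N$. For $q\ne\pi$, the criterion at $Q=0$ is

$$h_1\ge0,\qquad h_2\ge0,\qquad h_1h_2\le1.\tag{25}$$

For $N=1$ this is the exact zero-gain condition for the oppositely-directional coupler with coupling $2K$. It also settles $N=2$, $q=0$, since $Q=\pi$ then requires only $h_{1,2}\ge0$. For $N\ge3$ and $q=0$, the condition is again (20).

For $0<|q|<\pi$, the mode $Q=2\pi/N$ must satisfy (I), and then all other nonzero modes do as well. So the gain vanishes exactly when

$$\cos^2\frac\pi N\le h_1h_2\le1,\qquad 0\le h_1,h_2\le\tan^2\frac q2\,\sin^2\frac\pi N.\tag{26}$$

Write $|q|=\pi(1-l/N)$, where $l$ has the parity of $N$. If $l\ge2$, the second condition gives $h_1h_2\le\cos^4(\pi/N)$, which contradicts the first. Thus *zero gain inside the zone is possible only for odd $N$ and $|q|=\pi(1-1/N)$*. In that case the upper bound on $h_j$ is $[1+\cos(\pi/N)]^2$. For example, if $r_1=r_2=r>0$ and $f=1$, then $h_j=1-rP/\mu$, and MI is absent exactly when

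$$P\le\frac{4K}{r}\sin^3\frac{\pi}{2N}.\tag{27}$$

For even $N$, equation (24) shows that a Bragg wave with $ab\ne0$ has zero gain exactly when $0\le\rho_1\rho_2\sin^2\varphi\le K^2\sin^2(\pi/N)$.

**Nonlinear instability.** System (6) is an eigenvalue problem for a $4\times4$ matrix $H(k,Q)$ with eigenvalue $\nu$. The anti-Hermitian part of $H$ has norm $\max|\rho_j|$, so

$$G_m=\sup_{k,Q}G\le\max(|\rho_1|,|\rho_2|).\tag{28}$$

In particular, (17) gives the true order of the maximal gain at low power. In a Schur triangular form of $H$, the off-diagonal entries are bounded by $2\max|\rho_j|$. Hence $\|e^{-iH\tau}\|\le c(1+\tau)^3e^{G_m\tau}$ uniformly in $k$ and $Q$.

This bound allows the standard bootstrap argument (cf. [13]). Suppose $G_m>0$. Choose a mode with $k\ne0$ and gain $G>G_m/2$, and fix $\gamma$ with $G_m<\gamma<2G$. Seek exact perturbations $u_n$ and $v_n$ that are $2\pi$-periodic in $k\zeta+Qn$ and $k\zeta+Q(n+\frac12)$, respectively. Measure $W=(u,u^*,v,v^*)$ by the sum of the Euclidean norms of its Fourier coefficients.

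In this norm the linear propagator is bounded by $ce^{\gamma\tau}$. The quadratic and cubic terms are locally Lipschitz, and are bounded by $c\|W\|^2$ for $\|W\|\le1$. The solution therefore exists as long as its norm stays bounded.

Start from the growing mode with norm $\varepsilon$. Its linear evolution $W_0$ has norm $\varepsilon e^{G\tau}$. As long as $\|W\|\le2\varepsilon e^{G\tau}\le1$, Duhamel's formula gives

$$\|W-W_0\|\le4c^2\varepsilon^2\int_0^\tau e^{\gamma(\tau-s)+2Gs}\,ds\le c_1\left(\varepsilon e^{G\tau}\right)^2,$$

with $c_1$ independent of $\varepsilon$. By continuity the assumed bound persists until $\varepsilon e^{G\tau}=\varepsilon_0=\min\{1/2,\,1/(2c_1)\}$. At that time the first sidebands have norm at least $\varepsilon_0/2$.

Thus *if the gain is positive, arbitrarily small perturbations produce sidebands of a fixed size in (1) and (2) by the time $G^{-1}\ln(\varepsilon_0/\varepsilon)$.*

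## 6. Conclusions

The MI problem for straight and zigzag PIM-NIM arrays has been reduced to the exact conditions (I)–(III). In the infinite array, the nonlinear waves with zero gain are those given by (18) and (19) at the zone center, and by (22) and (23), under the accompanying phase and detuning conditions, at the Bragg resonance. All other nonlinear continuum waves are unstable, both linearly and nonlinearly. For $0<|q|<\pi$, MI cannot be removed by lowering the power, by defocusing, or by second-neighbor coupling.

In the straight array, the Bragg waves with zero gain still have perturbations that grow linearly in time. Bounded perturbations occur only for the family (20), in which focusing and defocusing waveguides alternate. Ring arrays have true power thresholds, which depend on the parity of the number of cells.

Stability of the family (20) is established for the linearized equations, and its nonlinear stability remains open. Losses, finite waveguide length and material dispersion lie outside the model; the last is known to add short-wave instabilities in Bragg gratings [4].

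## References

[1] Kivshar Yu S and Peyrard M 1992 *Phys. Rev. A* **46** 3198

[2] Meier J *et al* 2004 *Phys. Rev. Lett.* **92** 163902

[3] de Sterke C M 1998 *J. Opt. Soc. Am. B* **15** 2660

[4] Martel C, Dispersive destabilization of nonlinear light propagation in fiber Bragg gratings, arXiv:nlin/0702011

[5] Xiang Y, Wen S, Dai X and Fan D 2010 *Phys. Rev. E* **82** 056605

[6] Dovgiy A A and Maimistov A I 2014 Modulation instability in nonlinear positive-negative index waveguide array, arXiv:1409.7846

[7] Zhang L, Xiang Y, Dai X and Wen S 2014 *J. Opt. Soc. Am. B* **31** 3029

[8] Kazantseva E V and Maimistov A I 2013 *Quantum Electron.* **43** 807

[9] Dovgiy A A 2014 *Quantum Electron.* **44** 1119

[10] Dovgiy A A and Besedin I S 2015 Discrete gap solitons in binary positive-negative index nonlinear waveguide arrays with strong second-order couplings, arXiv:1504.01275

[11] Shafeeque Ali A K, Maimistov A I, Porsezian K, Govindarajan A and Lakshmanan M 2020 Modulational instability in non-Kerr photonic Lieb lattice with metamaterials, arXiv:2012.04287

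[12] Gårding L 1959 *J. Math. Mech.* **8** 957

[13] Guo Y and Strauss W A 1995 *Commun. Pure Appl. Math.* **48** 861
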